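# Factoring and dividing finite dynamical systems are NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-complete to decide whether a finite dynamical system is a direct product of two smaller ones, and whether one system divides another. Both results hold already for permutations given explicitly as graphs. We also reduce division of arbitrary systems to division of permutations, which gives a polynomial algorithm for every fixed divisor. Finally, under the Exponential Time Hypothesis, division by a sum of two cycles is neither in P nor NP-hard.

## 1. Introduction

A *system*, or functional digraph, is a finite set with a map to itself, taken up to isomorphism. Systems form a commutative semiring under disjoint union and direct product [4]. Write $|A|$ for the number of vertices of $A$, and $C_k$ for the cycle of length $k$. A *permutation* is a sum of cycles. We study two problems.

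- **Reducibility.** Given $Z$, is $Z=FG$ for some $F,G$ with $|F|,|G|\ge2$?
- **Division.** Given nonempty $A,B$, is $AX=B$ for some $X$?

Inputs are explicit graphs with $n$ vertices in total, so all cycle lengths and multiplicities are in unary. Both problems are in NP: guess the factors and an isomorphism.

Let $L(A)$ be the set of cycle lengths of $A$. Let $M(A)$ be the set of elements of $L(A)$ that are minimal under divisibility.

### Previous results

The complexity of Division is stated as open in [1, 6, 13]. Polynomial algorithms were known in special cases, notably when:

- $A$ and $B$ are connected and have a fixed point (Naquin and Gadouleau [12]);
- $X$ is required to be connected (Doré, Perrot, Porreca, Riva and Rolland [6]);
- $A$ is a cycle and $B$ is a sum of equal cycles (Dennunzio, Formenti, Margara and Riva [5]);
- $|M(A)|=1$ (Porreca and Rolland [13]);
- $A$ is fixed and $B$ is a permutation (Bridoux, Crespelle, Phan and Richard [1]).

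For arbitrary permutations, the best known bound was $e^{O(\sqrt n)}$ [1]. NP-hardness was known for linear equations in many unknowns (see the extended version of [13]).

For Reducibility, [1] notes that irreducibility is in coNP and does not seem to have been studied in depth. For general graphs, Calderoni, Margara and Marzolla [2] proved the analogous problem at least as hard as graph isomorphism.

### New results

**Theorem 1.** Division is NP-complete, even when $A$ and $B$ are permutations and $|A|$ is prime. Counting the solutions of such instances is #P-complete.

**Theorem 2.** Reducibility is NP-complete, even for permutations.

In-degrees and out-degrees multiply in a direct product. So if a product of two digraphs is a nonempty permutation, both factors are permutations. The two NP-completeness results therefore also hold for partial systems and for arbitrary digraphs.

**Theorem 3.** Let $\lambda=\operatorname{lcm}M(A)$, and let $\delta$ be the number of divisors of $\lambda$. Given arbitrary nonempty systems $A,B$, one can in polynomial time either determine that $AX=B$ has no solution, or compute equations $A_jZ_j=B_j$ over permutations such that:

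- $|A_j|\le|A|$ and $\sum_j|B_j|\le|B|$;
- every cycle length of every $A_j$ divides $\lambda$;
- the solutions $X$ correspond bijectively to the tuples of solutions $(Z_j)$.

Consequently, Division can be solved in time $\delta^{O(\delta)}n^{O(1)}$, and its solutions can be counted in time $n^{\delta+O(1)}$.

The Exponential Time Hypothesis (ETH) [9] implies that 3-SAT on $\nu$ variables has no $2^{o(\nu)}$ algorithm.

**Theorem 4.**

(a) For each fixed $\mu$, Division with $|M(A)|\le\mu$ can be solved in time $2^{n^{O(1/\log\log n)}}$.

(b) Under ETH, there is $c>0$ such that Division cannot be solved in time $O(2^{n^{c/\log\log n}})$, even when $A$ is a sum of four cycles.

(c) Division with $A=C_a+C_b$ has no quasi-polynomial algorithm, unless every problem in NP has one.

Thus, under ETH, Division with $|M(A)|\le\mu$ is neither in P nor NP-hard for every fixed $\mu\ge2$. In particular, the polynomial algorithm of [13] for $\mu=1$ does not extend to $\mu=2$.

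### Method

The proof of Theorem 3 follows the two stages in which Gadouleau, Riva, Rolland and Voge [7] solve equations over partial systems. They first solve the equation on *unrolls*, a tool originating in [12], where the solution is unique. They then *glue* the resulting trees into a system. Exchanges of arcs change the gluing without changing the unroll. When the coefficients are forests, every gluing is a solution. Their paper treats equations over total systems as an oracle and does not study Reducibility.

We ask which gluings are solutions when the divisor has cycles. The answer gives the algorithm of Theorem 3. The hardness results hold because the changes of cycle structure that preserve $AX$ can encode SAT.

Products of such changes were used in [12] to exhibit failures of cancellation. Our encoding treats them as moves in a table with prescribed line sums, in the spirit of [3, 10]. To keep the cycle lengths polynomial, we use a table of growing dimension.

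## 2. Unrolls and gluings

We have $C_aC_b=\gcd(a,b)\,C_{\operatorname{lcm}(a,b)}$. For arbitrary systems,
$$L(AX)=\{\operatorname{lcm}(a,k):a\in L(A),\ k\in L(X)\}.$$
Let ${\uparrow}A$ be the set of positive multiples of elements of $L(A)$.

For a permutation $Z$, let $Z[k]$ be its number of $k$-cycles, and put
$$\varphi_r(Z)=\sum_{k\mid r}k\,Z[k].$$
By Möbius inversion, the numbers $\varphi_j(Z)$ with $j\mid k$ determine $Z[k]$.

**Unrolls.** Let $u$ be a periodic vertex of a system with map $f$. Its *unroll tree* has the vertices $(y,j)$ with $j\ge 0$ and $f^j(y)=u$. For $j\ge1$, the parent of $(y,j)$ is $(f(y),j-1)$. The *unroll* $U(X)$ is the multiset of the unroll trees of all periodic vertices.

Let $\otimes$ be the level-by-level product of rooted trees, extended distributively to multisets. Then $U(AX)=U(A)\otimes U(X)$. We use two known results.

**Fact A** [6]. If $A$ is nonempty and $U(A)\otimes U(X)=U(A)\otimes U(Y)$, then $U(X)=U(Y)$.

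**Fact B** [13]. If the shortest cycle length of $A$ divides all its cycle lengths, one can in polynomial time find a solution of $AX=B$ or determine that none exists.

Our hardness proofs use Fact A only for permutations, where it is cancellation of positive integers. They do not use Fact B.

Let $\Lambda_rX$ be the sum of the components of $X$ whose cycle length divides $r$, and put $U_r(X)=U(\Lambda_rX)$. Since $\Lambda_r(AX)=(\Lambda_rA)(\Lambda_rX)$,
$$U_r(AX)=U_r(A)\otimes U_r(X).\tag{1}$$
The multiset $U_r(A)$ is nonempty exactly when $r\in{\uparrow}A$. For a permutation $Z$, the multiset $U_r(Z)$ consists of $\varphi_r(Z)$ infinite paths. The infinite path is the identity for $\otimes$.

**Gluings.** A connected system is determined by the cyclic word of finite trees attached along its cycle. This word is the $k$-th power of a primitive cyclic word $w$, with $w$ and $k$ unique. Denote the system by $\langle w,k\rangle$. Its cycle length is $k\ell(w)$, where $\ell(w)$ is the length of $w$.

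For a system $X$, let $X_w$ be the permutation with one $k$-cycle for each component $\langle w,k\rangle$ of $X$. Then $X\mapsto(X_w)_w$ is a bijection from systems to finitely supported families of permutations.

An unroll tree has a unique infinite branch, and the trees attached along that branch determine $w$. Also, $U(\langle w,k\rangle)$ consists of $k$ copies of $U(\langle w,1\rangle)$. So $U(X)$ records exactly the numbers $|X_w|$, while $X_w$ records how these copies of $w$ are glued into cycles. From the definitions,
$$\big|(\Lambda_{k\ell(w)}X)_w\big|=\varphi_k(X_w).\tag{2}$$

**Lemma 5.** Let $A,X,Y$ be systems. The following are equivalent:

1. $AX=AY$;
2. $U_r(X)=U_r(Y)$ for all $r\in{\uparrow}A$;
3. $C_aX=C_aY$ for all $a\in L(A)$.

If they hold and $L(X)\cup L(Y)\subseteq{\uparrow}A$, then $X=Y$.

*Proof.* By (2) and Möbius inversion, a system is determined by its images under all the maps $U_r$. By (1), condition 1 therefore says that $U_r(A)\otimes U_r(X)=U_r(A)\otimes U_r(Y)$ for all $r$. This is automatic for $r\notin{\uparrow}A$. For $r\in{\uparrow}A$ it is equivalent to $U_r(X)=U_r(Y)$, by Fact A. So conditions 1 and 2 are equivalent. Applying this to each $C_a$ shows that conditions 2 and 3 are equivalent.

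Under the last hypothesis, $U_r(X)$ and $U_r(Y)$ are both empty for $r\notin{\uparrow}A$. They then agree for all $r$, so $X=Y$. ∎

## 3. Division is NP-complete

We work in the ring of finite integer combinations of cycles, with $C_1=1$. The notations $Z[k]$ and $|Z|$ extend linearly to this ring.

The element $g-C_g$ is the difference between two gluings of the same unroll. It satisfies
$$C_a(g-C_g)=0\quad\text{whenever } g\mid a.\tag{3}$$
For example, $(2-C_2)(3-C_3)$ is annihilated by both $C_2$ and $C_3$, so
$$(C_2+C_3)(6C_1+C_6)=(C_2+C_3)(3C_2+2C_3).$$
Each Boolean choice below is represented by one product of this kind.

### 3.1 SAT as constraints on three partitions

Let $\Phi$ be a CNF formula with variables $z_1,\dots,z_\nu$ and $m\ge2$ nonempty clauses, indexed by $\mathbb Z_m$. Put
$$S=\{1,\dots,\nu\}\times\mathbb Z_m\times\{+,-\},\qquad N=|S|=2\nu m.$$
Define three partitions of $S$.

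- $\Pi_1$ consists of the pairs $\{(i,j,+),(i,j,-)\}$.
- $\Pi_2$ consists of the pairs $\{(i,j,-),(i,j+1,+)\}$.
- $\Pi_3$ has one *clause block* for each $j$. It contains $(i,j,+)$ if the literal $z_i$ is in clause $j$, and $(i,j,-)$ if $\neg z_i$ is. All remaining elements form singleton blocks.

We regard blocks of different partitions as different objects. Since $m\ge2$, an element of $S$ is determined by its blocks in $\Pi_1$ and $\Pi_2$.

Call $x\in\{0,1\}^S$ *good* if it is nonconstant on every block of $\Pi_1$ and $\Pi_2$, and is not identically zero on any clause block. The first condition says that $x_{(i,j,+)}$ is independent of $j$ and that $x_{(i,j,-)}=1-x_{(i,j,+)}$. Hence good vectors correspond bijectively to satisfying assignments of $\Phi$.

### 3.2 The construction

A *labelling* consists of the following data:

- pairwise coprime odd integers $a_1,\dots,a_t>1$;
- a partition of $\{1,\dots,t\}$ into nonempty sets $I_1,I_2,I_3$;
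- for each $c\in\{1,2,3\}$, distinct labels $d_K$ for the blocks $K\in\Pi_c$, such that $d_K$ divides $\prod_{i\in I_c}a_i$ and $\gcd(d_K,a_i)>1$ for every $i\in I_c$.

Fix a labelling. For $s\in S$, let $v_s$ be the product of the labels of the three blocks containing $s$. The numbers $v_s$ are distinct. Put $V=\max_s v_s$.

For $d\mid a_1\cdots a_t$, call $d^{(i)}=\gcd(d,a_i)$ the $i$-th *coordinate* of $d$. All coordinates of each $v_s$ exceed 1. Write $d\preceq v$ if $d^{(i)}\in\{1,v^{(i)}\}$ for all $i$. Then
$$d_K\preceq v_s\iff s\in K,\qquad v_{s'}\preceq v_s\iff s'=s.\tag{4}$$

Let $H=\{d:d\preceq v_s\text{ for some }s\}$. For $d\in H$ and $x\in\mathbb Z^S$, define
$$\sigma_d(x)=\sum_{s:\,d\preceq v_s}\frac{v_s}{d}\,x_s,\qquad T_d=\sigma_d(1,\dots,1),$$
and
$$[l_d,u_d]=\begin{cases}[1,T_d-1]&\text{if $d$ labels a block of $\Pi_1$ or $\Pi_2$},\\ [1,T_d]&\text{if $d$ labels a clause block},\\ [0,T_d]&\text{otherwise.}\end{cases}$$
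All these intervals are nonempty. We claim that for $x\in\mathbb Z^S$,
$$x\text{ is good}\iff l_d\le\sigma_d(x)\le u_d\text{ for all }d\in H.\tag{5}$$
Indeed, by (4) the constraint at $d=v_s$ is $0\le x_s\le1$. For a 0–1 vector, every constraint with interval $[0,T_d]$ holds automatically. Since the weights are positive integers, $\sigma_{d_K}(x)\ge1$ says that $x$ has a 1 on $K$. Likewise, $\sigma_{d_K}(x)\le T_{d_K}-1$ says that $x$ has a 0 on $K$. This proves (5).

Let $\varepsilon_d=(-1)^{\#\{i\,:\,d^{(i)}>1\}}$, and define
$$D(x)=\sum_{s\in S}x_s\prod_{i=1}^t\Big(v_s^{(i)}-C_{v_s^{(i)}}\Big)=\sum_{d\in H}\varepsilon_d\,\sigma_d(x)\,C_d.$$
The second equality follows by expanding the products, since the coordinates are pairwise coprime. By (3), $C_{a_i}D(x)=0$ for all $i$.

Put $(P_d,Q_d)=(2C_d,C_{2d})$ if $\varepsilon_d=1$, and $(P_d,Q_d)=(C_{2d},2C_d)$ otherwise. As $d$ is odd, $P_d-Q_d=\varepsilon_d(2-C_2)C_d$. Define
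$$W(x)=\sum_{d\in H}\Big((\sigma_d(x)-l_d)P_d+(u_d-\sigma_d(x))Q_d\Big).$$
Then
$$W(x)=W(0)+(2-C_2)D(x).\tag{6}$$

The lengths $d$ and $2d$, for $d\in H$, are all distinct. So by (5), **$W(x)$ has nonnegative coefficients if and only if $x$ is good**. The coefficients at the lengths $v_s$ show that $W$ is injective. Finally, $|W(0)|=\sum_d2d(u_d-l_d)$. The term $d=1$ is positive, $|H|\le V$ and $dT_d\le NV$, so
$$0<|W(0)|\le2NV^2.\tag{7}$$

**Proposition 6.** Let $A$ be any permutation with $L(A)=\{2,a_1,\dots,a_t\}$, and let $B=A\,W(0)$. The permutations $X$ with $AX=B$ are exactly the $W(x)$ with $x$ good.

*Proof.* Every cycle of $A$ annihilates $(2-C_2)D(x)$. So (6) gives $A\,W(x)=B$ for all $x$, and each good $x$ yields a solution.

Conversely, let $X$ be a permutation with $AX=B$, and put $Y=X-W(0)$. Then $AY=0$. Apply Lemma 5 to the positive and negative parts of $Y$. This gives $C_2Y=0$ and $C_{a_i}Y=0$ for all $i$.

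*Step 1: the cycle $C_2$ restricts the support.* The equation $C_2Y=0$ says that $Y[k]=0$ when $4\mid k$, and that $Y[k]+2Y[2k]=0$ when $k$ is odd. Hence
$$Y=(2-C_2)E,\qquad\text{where } E=-\sum_{k\text{ odd}}Y[2k]\,C_k.$$
For odd $k\notin H$ we have $X[k]=2E[k]$ and $X[2k]=-E[k]$. Both are nonnegative, so $E[k]=0$. Thus $E$ is supported on $H$.

The part of $C_{a_i}Y$ on odd lengths is $2C_{a_i}E$. Hence $C_{a_i}E=0$ for all $i$.

*Step 2: $E$ has the form $D(x)$.* Put $x_s=(-1)^tE[v_s]$ and $E'=E-D(x)$. Then $E'$ is supported on $H\setminus\{v_s:s\in S\}$, and $C_{a_i}E'=0$ for all $i$.

Suppose $E'\ne0$, and let $d$ be the largest element of its support. Since $d\in H$ is not one of the $v_s$, we have $\gcd(d,a_i)=1$ for some $i$. For this $i$,
$$0=(C_{a_i}E')[a_id]=\sum_{k:\ \operatorname{lcm}(k,a_i)=a_id}\gcd(k,a_i)\,E'[k].$$
Every $k$ in this sum is a multiple of $d$, because $d$ is coprime to $a_i$. By maximality of $d$, the sum equals $E'[d]\neq0$, a contradiction.

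So $E=D(x)$, and $X=W(x)$ by (6). Since $X$ has nonnegative coefficients, $x$ is good. ∎

If $B$ has a negative coefficient, no permutation satisfies $AX=B$, so $\Phi$ is unsatisfiable. Otherwise $B$ is a nonempty permutation by (7), and every system $X$ with $AX=B$ is a permutation. The solutions are then in bijection with the satisfying assignments of $\Phi$.

### 3.3 Proof of Theorem 1

It remains to find a labelling of polynomial size. Let $h\ge2$ be least with $h^h\ge N$, so that $h\log h=O(\log N)$. Put $t=3h$. Split the first $3h^2$ odd primes into $t$ groups of $h$ primes, and let $a_i$ be the product of the $i$-th group. Let each $I_c$ contain $h$ indices.

Label the blocks of $\Pi_c$ by products containing exactly one prime from each group in $I_c$. There are $h^h\ge N\ge|\Pi_c|$ such products, so the labels can be chosen distinct.

By Chebyshev's estimates, every prime used is at most $h^{O(1)}$. Each $a_i$ has $h$ prime factors and each $v_s$ has $3h$. Therefore
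$$a_i,\ V\le h^{O(h)}=N^{O(1)}.$$
The product $a_1\cdots a_t$ is superpolynomial, but it never occurs as a cycle length.

To build $A$, start with $C_2+\sum_iC_{a_i}$. If its size is even, add one more $C_{a_1}$. Then add copies of $C_2$ until the size is prime. By Bertrand's postulate, this last step at most doubles the size. So $|A|=N^{O(1)}$.

The coefficients of $B=A\,W(0)$ can be computed in polynomial time. If one is negative, output the unsolvable instance $(C_2,C_3)$. Otherwise output $(A,B)$, which has polynomially many vertices by (7).

This reduction from SAT preserves the number of solutions, so it proves both NP-hardness and #P-hardness. The counting problem is in #P because each solution is uniquely described by its list of cycle counts. ∎

## 4. Reducibility is NP-complete

*Proof of Theorem 2.* We reduce from the instances of Theorem 1, using a prime number of vertices to limit the possible factors, as in [2]. Let $A,B$ be nonempty permutations with $|A|$ prime. Choose a prime $q$ with $|A|+|B|<q\le2(|A|+|B|)$, and put
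$$Z=B+C_qA.$$
This permutation can be built in polynomial time, and $|Z|<q(|A|+1)\le q^2$. We show that $Z$ is reducible if and only if $A$ divides $B$.

If $B=AX$, then $Z=A(X+C_q)$ is reducible.

Conversely, let $Z=FG$ with $2\le|F|\le|G|$. Both factors are permutations, and $|F|<q$. So all cycle lengths of $F$, $A$ and $B$ are coprime to $q$.

Every cycle length of $G$ divides a cycle length of $Z$, and hence is not divisible by $q^2$. We can therefore write $G=G_0+C_qG_1$, where all cycle lengths of $G_0$ and $G_1$ are coprime to $q$. Then
$$FG_0+C_q\,FG_1=B+C_qA.$$
Comparing separately the cycles whose lengths are and are not divisible by $q$ gives
$$FG_0=B,\qquad FG_1=A.$$
Since $|A|$ is prime and $|F|\ge2$, we get $|G_1|=1$. Thus $G_1=C_1$ and $F=A$, so $AG_0=B$. ∎

## 5. From arbitrary systems to permutations

*Proof of Theorem 3.* Put $A^\circ=\sum_{a\in M(A)}C_a$. Then ${\uparrow}A^\circ={\uparrow}A$ and $|A^\circ|\le|A|$. We first use unrolls to replace $AX=B$ by an equivalent equation $A^\circ X=B^\circ$. We then split that equation into one gluing problem for each primitive word.

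*Step 1: solve on unrolls.* Let $r\in{\uparrow}A$ with $r\le|B|$. All cycles of the nonempty system $C_r\,\Lambda_rA$ have length $r$. Use Fact B to solve
$$(C_r\,\Lambda_rA)\,Y=C_r\,\Lambda_rB.$$
Reject if there is no solution, and otherwise call the solution found $Y^{(r)}$.

If $AX=B$, then $\Lambda_rX$ solves this equation. In that case we do not reject, and Fact A gives $U(Y^{(r)})=U_r(X)$.

*Step 2: compute $B^\circ$.* Suppose for the moment that $AX=B$. Then $|A^\circ X|\le|B|$, so all cycle lengths of $A^\circ X$ are at most $|B|$. By (1), $U_r(A^\circ X)$ consists of $\varphi_r(A^\circ)$ copies of $U_r(X)$. So by (2), whenever $r=k\ell(w)\le|B|$,
$$\varphi_k\big((A^\circ X)_w\big)=\begin{cases}\varphi_r(A^\circ)\,\big|Y^{(r)}_w\big|&\text{if } r\in{\uparrow}A,\\0&\text{otherwise.}\end{cases}\tag{8}$$
The right side does not involve $X$. It vanishes unless $w$ is one of the polynomially many words occurring in the systems $Y^{(r)}$. Möbius inversion of (8) thus gives the multiplicity of every component of $A^\circ X$ in polynomial time.

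The algorithm performs this inversion whether or not a solution exists. It rejects unless the results are nonnegative integers describing a system $B^\circ$ with
$$|B^\circ|\le|B|,\qquad AB^\circ=A^\circ B,\qquad L(B)\cup L(B^\circ)\subseteq{\uparrow}A.$$
These tests take polynomial time, since isomorphism of systems does. If a solution $X$ exists, then $B^\circ=A^\circ X$ and all tests succeed.

*Step 3: the two equations are equivalent.* Suppose the tests succeed, and let $X$ be any system. All cycle lengths of $AX$, $A^\circ X$, $B$ and $B^\circ$ lie in ${\uparrow}A$. So the last assertion of Lemma 5 lets us cancel $A$ or $A^\circ$ as follows.

- If $AX=B$, then $A(A^\circ X)=A^\circ B=AB^\circ$, so $A^\circ X=B^\circ$.
- If $A^\circ X=B^\circ$, then $A^\circ(AX)=AB^\circ=A^\circ B$, so $AX=B$.

*Step 4: separate the words.* Let $\ell=\ell(w)$ and $g=\gcd(a,\ell)$. Along each cycle of $C_a\langle w,k\rangle$, the attached trees repeat the word $w$. Each such cycle has length
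$$\operatorname{lcm}(a,k\ell)=\ell\operatorname{lcm}(a/g,k),$$
and there are $\gcd(a,k\ell)=g\gcd(a/g,k)$ of them. Hence $(C_aX)_w=g\,C_{a/g}X_w$. It follows that $A^\circ X=B^\circ$ if and only if, for every $w$,
$$\Big(\sum_{a\in M(A)}\gcd(a,\ell(w))\,C_{a/\gcd(a,\ell(w))}\Big)X_w=B^\circ_w.$$
For words not occurring in $B^\circ$, this forces $X_w=0$. The remaining equations are the required ones. Each coefficient has size $|A^\circ|$ and cycle lengths dividing $\lambda$, and $\sum_w|B^\circ_w|\le|B|$.

*Step 5: running time.* Consider one of these equations, $PZ=R$. In the nonnegative integer unknowns $Z[k]$, $k\le|R|$, it reads
$$\sum_{a,k:\ \operatorname{lcm}(a,k)=j}P[a]\gcd(a,k)\,Z[k]=R[j]\qquad(1\le j\le|P||R|).$$
If $Z[k]$ occurs in equation $j$, then $\operatorname{lcm}(k,\lambda)=\operatorname{lcm}(j,\lambda)$. So the equations split into polynomially many independent subsystems, indexed by this common value $e$. Within a subsystem, $k=e\gcd(k,\lambda)/\lambda$, so there are at most $\delta$ unknowns.

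Kannan's algorithm [11] decides integer feasibility in $\delta$ unknowns in time $\delta^{O(\delta)}$ times a polynomial in the input length. Each unknown is at most $|R|<n$, so exhaustive search counts the solutions of a subsystem in time $n^{\delta+O(1)}$. The total count is the product of these counts. ∎

## 6. Divisors with few cycles

### Proof of Theorem 4(a)

We have $\lambda\le n^\mu$. By Wigert's classical bound, every integer up to $y$ has at most $y^{O(1/\log\log y)}$ divisors. So $\delta\le n^{O(1/\log\log n)}$ for fixed $\mu$, and Theorem 3 applies. ∎

### Proof of Theorem 4(b)

Let $\Phi$ be a 3-CNF formula on $\nu$ variables without repeated clauses. In Section 3 we then have $N=O(\nu^4)$.

Use a labelling with $t=3$ and $I_c=\{c\}$. Let $r=\lceil\log_2(N+1)\rceil$. Split the first $3r$ odd primes into three groups of size $r$, with products $a_1,a_2,a_3$. Each $a_c$ has at least $N$ divisors greater than 1, and these serve as labels.

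Apply Proposition 6 with $A=C_2+C_{a_1}+C_{a_2}+C_{a_3}$. In time $N^{O(\log\log N)}$, we either find that $\Phi$ is unsatisfiable or obtain an equivalent instance of Division. By (7), its size satisfies $n\le N^{C\log\log N}$ for an absolute constant $C$ and all large $N$.

An algorithm running in time $O(2^{n^{c/\log\log n}})$ would solve this instance in time $O(2^{N^{cC}})$. For $c=1/(8C)$ this is $2^{O(\sqrt\nu)}$, contradicting ETH. ∎

### Proof of Theorem 4(c)

We reduce from Bin Packing with unary numbers, which is NP-complete [8]. An instance has item sizes $s_1,\dots,s_m\in\{1,\dots,T\}$ and $k\le m$ bins of capacity $T\ge2$. Put $N=mT$. The reduction will take time $2^{O(\log^2N)}$, which suffices.

*Step 1: make the item sizes divide one integer.* Put
$$\kappa=\lceil\log_2T\rceil,\qquad Q=2^{\kappa(\kappa+1)/2},\qquad b=2^\kappa Q\prod_{i=1}^\kappa(2^i+1),\qquad R=QT.$$
We use Briggs's classical greedy product expansion. For $1\le s\le T$, write $s=2^ey_0$ with $1\le y_0<2$. For $i=1,\dots,\kappa$, set $y_i=y_{i-1}/(1+2^{-i})$ if this is at least 1, and $y_i=y_{i-1}$ otherwise. Since $1+2^{-(i-1)}<(1+2^{-i})^2$, induction gives $1\le y_i<1+2^{-i}$.

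The number $\beta(s)=Qs/y_\kappa$ equals $2^eQ$ times a product of distinct factors $1+2^{-i}$. So it is an integer dividing $b$, and
$$1<Q\le\beta(s)\le R<b,\qquad \frac{Qs}{1+1/T}<\beta(s)\le Qs.$$
A set of items of total size at most $T$ has total $\beta$-size at most $R$. A set of total size at least $T+1$ has total $\beta$-size greater than $R$. We may therefore use the sizes $\beta(s_i)$ and the capacity $R$. Let $m_v$ be the number of items of new size $v$.

*Step 2: represent bins by nearly equal divisors.* Let $a$ be the product of the $r$ smallest primes not dividing $b$, where $r\ge1$ is least such that
$$2^r-2\ge k\lceil N\ln a\rceil.$$
The number $b$ has $O(\log^2N)$ prime factors. So for $r=O(\log N)$, the primes used are at most $(\log N)^{O(1)}$ and $\ln a=O(\log N\log\log N)$. As $k\le N$, the inequality is indeed reached with $r=O(\log N)$.

Cover $[0,\ln a)$ by $\lceil N\ln a\rceil$ half-open intervals of length $1/N$. One of them contains the logarithms of $k$ distinct divisors $u_1,\dots,u_k$ of $a$, all different from $1$ and $a$. With $u_*=\max_ju_j$, we have
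$$0\le u_*-u_j<u_*/N.\tag{9}$$

*Step 3: the instance.* For $u\mid a$, define $\rho_{u_j}=R$, $\rho_1=u_*Q-1$, and $\rho_u=0$ otherwise. For $v\mid b$ with $v>1$, define $\gamma_v=u_*m_v$. Define the integer $\gamma_1$ by
$$\sum_uu\rho_u=\sum_vv\gamma_v.\tag{10}$$
Consider nonnegative integers $x_{u,v}$ satisfying the row and column equations
$$\sum_{v\mid b}v\,x_{u,v}=\rho_u\quad(u\mid a),\qquad\sum_{u\mid a}u\,x_{u,v}=\gamma_v\quad(v\mid b).\tag{11}$$
If $\gamma_1<0$, these have no solution, and we output the unsolvable instance $(C_2+C_3,\,C_1)$. Otherwise we output
$$A=C_a+C_b,\qquad B=\sum_u\rho_uC_{ub}+\sum_v\gamma_vC_{av}.$$
This instance has size $2^{O(\log^2N)}$ and can be built within the same bound.

Any solution of $AX=B$ is a permutation whose cycle lengths divide $ab$. Since $a$ and $b$ are coprime, it has the form $X=\sum x_{u,v}C_{uv}$. We have $C_bC_{uv}=vC_{ub}$ and $C_aC_{uv}=uC_{av}$. The lengths $ub$ and $av$ coincide only when $u=a$ and $v=b$, and there $\rho_a=\gamma_b=0$. By nonnegativity, $AX=B$ is therefore equivalent to (11).

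*Step 4: a solution of (11) gives a packing.* All rows other than $1,u_1,\dots,u_k$ vanish. Let $v$ be an item size. Since $v\ge Q$, row 1 gives $x_{1,v}<u_*$. Column $v$ then gives
$$u_*\sum_jx_{u_j,v}\ \ge\ \sum_ju_jx_{u_j,v}\ >\ u_*(m_v-1).$$
So $\sum_jx_{u_j,v}\ge m_v$, and we can distribute the items of size $v$ with at most $x_{u_j,v}$ of them in bin $j$. By row $u_j$, bin $j$ has load at most $R$.

*Step 5: a packing gives a solution of (11).* For $v>1$, let $x_{u_j,v}$ be the number of items of size $v$ in bin $j$. Let $x_{u_j,1}$ be the unused capacity of that bin. For $v>1$, put
$$x_{1,v}=\sum_j(u_*-u_j)\,x_{u_j,v}.$$
By (9), $\sum_{v>1}v\,x_{1,v}<(u_*/N)\,mR=u_*Q$. So we can choose $x_{1,1}\ge0$ to satisfy row 1. Set all other entries to zero. All rows and all columns $v>1$ are now satisfied, and column 1 follows from (10). ∎
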